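\documentclass[pra,10pt,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\gpar}{\gamma_{\parallel}}
\newcommand{\gperp}{\gamma_{\perp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact inversion of the time-averaged spectra of a coherently driven\\ semiconductor cavity QED system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupling and dephasing rates of a quantum dot (QD) in a fiber-coupled microdisk are usually found by fitting a master equation to time-averaged spectra. Spectral diffusion and blinking can bias such a fit. We show that the weak-driving transmitted and reflected powers, recorded against laser and cavity detuning, nevertheless determine these rates uniquely. Given the bare-cavity parameters, exact formulas return the coherent coupling rate, the backscattering phase at the QD, the inelastic and elastic dephasing rates, and the fraction of time for which the QD is bright. They also return the spectrum of the exciton frequency noise at all nonzero frequencies. Apart from its white part, this noise may be any stationary process of finite variance added to a static shift of any distribution. Nothing is assumed about its strength or correlation time, or about the coupling regime. We also construct an integral of the data that vanishes if and only if all of the frequency noise is static. The separation of time scales comes from the finite bandwidth of the cavity, and is impossible for an emitter with memoryless coupling to a waveguide.
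\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Resonant spectroscopy through the optical channel has become a standard probe of cavity quantum electrodynamics (QED) in semiconductors \cite{SP07,Englund07}. Its quantitative use was developed by Srinivasan, Michael, Perahia, and Painter \cite{SMPP}, who measured absolute transmission and reflection from a fiber-coupled microdisk containing a quantum dot (QD). A fit to a quantum master equation (QME) \cite{SPtheory} gave them the coupling rate, the backscattering phase $\xi$, and the inelastic and elastic dephasing rates $\gpar$ and $\gamma_p$. They cautioned that their signals were averaged over about 10 ms, so that some of the fitted dephasing might really be slow spectral diffusion or blinking. The same caveat accompanies current experiments \cite{Hoang}.

In this work we prove that time-averaged powers suffice to remove this ambiguity. We add blinking and a general frequency noise to the model of Ref.~\cite{SMPP}, and invert the enlarged model exactly. The inversion returns every QD parameter of the original fit, together with the bright fraction and the mean-square displacement of the exciton line at all time delays. It needs no pulses, photon correlations, spectrometer, or local oscillator.

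Two earlier results are closest to ours. Ramos and Garc\'ia-Ripoll \cite{Ramos} treated arbitrary stationary noise for an emitter with Markovian coupling to a waveguide. They showed that averaged spectra give the Ramsey envelope once the decay rate is known. We borrow their stochastic input-output description, and the idea of recovering the complex response from powers. Mutter and Burkard \cite{MB23} extracted a noise spectrum from the long-time transmission of a cavity by deconvolution, treating the noise either as a perturbation or in the dispersive regime (see also Ref.~\cite{Lenke}). Our inversion holds for noise of any strength, includes resonant strong coupling, and takes none of the emitter's rates as known. To our knowledge it is the first to do so. Other routes to these quantities use transient fields \cite{MB22,McIntyre}, photon correlations \cite{Sallen}, strong driving and resolved fluorescence \cite{Lu}, or parametric fits to emission spectra and lifetimes \cite{Said}.

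The physics behind the inversion is simple. A static shift of the exciton leaves the scattered light at the laser frequency, whereas fast noise redistributes it. The cavity filters the redistributed light, as is familiar from dephasing-induced cavity feeding \cite{Auffeves09,Auffeves10}, so the redistribution shows up in the total power.

Section \ref{sec:system} defines the model and states the result. Section \ref{sec:response} derives the exact properties of the QD response that we need, and Section \ref{sec:inversion} carries out the inversion. Section \ref{sec:fastslow} gives the test for fast noise and relates it to the devices of Ref.~\cite{SMPP}. The work is analytical, and we report no measurements or simulations.

\section{Model system}
\label{sec:system}

\subsection{Fiber-coupled microdisk and QD}

We use the standing wave basis of Ref.~\cite{SPtheory} and measure all frequencies from the center of the cavity doublet. The modes lie at $\omega_{1,2}=\mp\beta$, where $\beta\geq0$ is the backscattering rate. Each has total field decay rate $\kappa$, of which $\kappa_e$ is due to the fiber, with $0<\kappa_e<\kappa$. These three numbers are taken as calibrated on the bare cavity. The QD couples to the modes at rates
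\begin{equation}
g_1=g\cos(\xi/2),\qquad g_2=g\sin(\xi/2),
\end{equation}
where $-\pi<\xi\leq\pi$ and $g/\sqrt2>0$ is the traveling wave coupling rate. If $\beta=0$, the orientation of the standing waves is arbitrary and we set $\xi=0$.

The laser frequency is $\omega$. The nominal exciton frequency is $\omega_a$, which is scanned by tuning the cavity, with all other parameters held fixed. The exciton population decays at a rate $\gpar>0$, and its frequency is $\omega_a+\dot\phi$, where
\begin{equation}
\label{eq:noise}
\phi(t)=\sqrt{2\gamma_p}\,W(t)+\int_0^t\delta(s)\,ds .
\end{equation}
Here $W$ is a Wiener process. Averaging over it gives the pure dephasing term of the QME, with $\gperp=\gpar/2+\gamma_p$. The spectral diffusion $\delta(t)=\delta_s+\delta_d(t)$ is independent of $W$, and its two parts are jointly stationary. The static part $\delta_s$ may have any distribution, including a Lorentzian. The dynamic part $\delta_d$ is any mean-square continuous process of finite variance. It need not be Gaussian or Markovian, and it includes telegraph jumps at any rate. With $\av{\cdot}$ denoting the noise average, we describe the diffusion by
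\begin{equation}
\label{eq:CD}
\begin{split}
C(\tau)&=\bigl\langle e^{-i\int_0^\tau\delta(s)ds}\bigr\rangle,\\
D(t)&=\av{[\delta(t)-\delta(0)]^2}.
\end{split}
\end{equation}
The first is the Ramsey envelope \cite{Kubo}. The second is equivalent to the power spectrum of $\delta$ at all nonzero frequencies.

Blinking is described by a bright fraction $0<p\leq1$. For the rest of the time the QD is dark and the cavity is bare. We take this switching to be slow compared with the optical response, and assume that the time average samples the stationary ensemble.

\subsection{Transmission and reflection under weak driving}

To lowest order in the probe, the system holds at most one excitation. For each realization of $\phi$, normally ordered second moments are then products of the exciton amplitude $x$ and the mode amplitudes $c_{1,2}$. For unit input these obey
\begin{equation}
\label{eq:eom}
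\begin{split}
\dot x&=-[\gpar/2+i(\omega_a+\dot\phi)]x-g_1c_1-g_2c_2,\\
\dot c_j&=-(\kappa+i\omega_j)c_j+g_jx+\sqrt{\kappa_e}\,u_je^{-i\omega t}.
\end{split}
\end{equation}
The first line is read as an ordinary differential equation for $e^{i\phi}x$. The drive is $(u_1,u_2)=(1,\pm i)$, where the sign labels the end of the fiber into which the probe is launched. The transmitted field is $e^{-i\omega t}-\sqrt{\kappa_e}(c_1\mp ic_2)$ and the reflected field is $-\sqrt{\kappa_e}(c_1\pm ic_2)$.

Let $U(t,s)$ be the $3\times3$ propagator of the undriven equations. The Hermitian part of their generator is $-\Lambda$, with $\Lambda=\mathrm{diag}(\gpar/2,\kappa,\kappa)$. Hence, for every realization,
\begin{equation}
\label{eq:decay}
\|U(t,s)\|\leq e^{-\gamma_0(t-s)},\quad\gamma_0=\min(\gpar/2,\kappa),
\end{equation}
and the driven equations have a unique bounded solution.

We define
\begin{equation}
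\begin{split}
\chi_j(\omega)&=[\kappa-i(\omega-\omega_j)]^{-1},\\
f_\pm(\omega)&=g_1\chi_1\pm ig_2\chi_2,\\
k(t)&=\textstyle\sum_jg_j^2e^{-(\kappa+i\omega_j)t}\quad(t\geq0),\\
K(\omega)&=\textstyle\int_0^\infty k(t)e^{i\omega t}dt=\sum_jg_j^2\chi_j,\\
w(\omega)&=\re K=\tfrac{\kappa}{2}(|f_+|^2+|f_-|^2),\\
\Gamma(\omega)&=\gpar/2+w(\omega).
\end{split}
\end{equation}
The bare cavity has transmission amplitude $t_0=1-\kappa_e(\chi_1+\chi_2)$ and reflection amplitude $r_0=-2i\beta\kappa_e\chi_1\chi_2$. Eliminating the modes gives $x=-\sqrt{\kappa_e}f_\pm(\omega)\,x_\omega$, where
\begin{equation}
\label{eq:xomega}
\dot x_\omega=-[\gpar/2+i(\omega_a+\dot\phi)]x_\omega-k*x_\omega+e^{-i\omega t}
\end{equation}
and $*$ denotes convolution. The spectrum $S_\omega$ of this solution is the positive measure with $\av{x_\omega(t)x_\omega^*(0)}=\int e^{-i\nu t}S_\omega(d\nu)$. The QD enters the signals only through
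\begin{equation}
m=\av{x_\omega(0)},\qquad N_\pm=\int|f_\pm(\nu)|^2S_\omega(d\nu).
\end{equation}
Indeed, let $\mathcal T_\pm$ and $\mathcal R_\pm$ be the averaged transmitted and reflected powers minus their bare-cavity values. Squaring the output fields gives
\begin{align}
\mathcal T_\pm&=p\bigl[2\kappa_e\re(t_0^*f_+f_-m)+\kappa_e^2|f_\pm|^2N_\mp\bigr],\label{eq:T}\\
\mathcal R_\pm&=p\bigl[2\kappa_e\re(r_0^*f_\pm^2m)+\kappa_e^2|f_\pm|^2N_\pm\bigr].\label{eq:R}
\end{align}
The model fitted in Ref.~\cite{SMPP} is the case $p=1$, $\delta=0$.

\subsection{Statement of the result}

\emph{In this model, the powers $\mathcal T_\pm$ and $\mathcal R_\pm$, as functions of $\omega$ and $\omega_a$, uniquely determine $g$, $\xi$, $p$, $\gpar$, $\gamma_p$, and the functions $C(\tau)$ and $D(t)$.}

Table \ref{table:inversion} lists the formulas that do this. If $D=0$, then $C$ is the characteristic function of the static shift, whose entire distribution is therefore determined. If only one standing wave couples to the QD, as in a singlet cavity, the two launch directions give the same spectra and one of them suffices.

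For uniqueness, any open region of the $(\omega,\omega_a)$ plane is enough. The estimate behind eq.~(\ref{eq:decay}) shows that the amplitudes are holomorphic and uniformly bounded for $|\im\omega|,|\im\omega_a|<\gamma_0/3$. The averaged powers are therefore real analytic.

\begin{table}[t]
\caption{Quantities recovered, in the order in which they are obtained.}
\label{table:inversion}
\begin{tabular}{lll}
\hline\hline
Quantity & Feature of the data & Equation\\
\hline
$pg^2$, $|\xi|$ & dispersive tail in $\omega_a$ & (\ref{eq:jump})\\
sign of $\xi$ & directional loss & (\ref{eq:sign})\\
$m$, $N_-$ & two signals at one port & (\ref{eq:elim}), (\ref{eq:T})\\
$g$, $p$ & cavity-induced shift and width & (\ref{eq:g})\\
$\gpar$ & ratio of two areas & (\ref{eq:gpar})\\
$\gamma_p$ & wings of $N_-$ & (\ref{eq:gp})\\
$C$, $D$ & Fourier transform of $m$ & (\ref{eq:C}), (\ref{eq:D})\\
\hline\hline
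\end{tabular}
\end{table}

\section{Response of a fluctuating QD}
\label{sec:response}

\subsection{Two balance relations}

The spectrum $S_\omega$ has no closed form for general noise, but it obeys two exact relations:
\begin{align}
\int_\nu\Gamma(\nu)\,S_\omega(d\nu)&=\re m(\omega),\label{eq:bal1}\\
\int_\omega d\omega\,\Gamma(\omega)\,S_\omega(d\nu)&=\re m(\nu)\,d\nu.\label{eq:bal2}
\end{align}
The first is conservation of excitation number. To obtain it, compute $d|x_\omega|^2/dt$ from eq.~(\ref{eq:xomega}). The noise drops out, and the average of the derivative vanishes by stationarity.

The second is a fluctuation-dissipation relation. For $t\geq t'\geq s$,
\begin{equation}
\partial_s\bigl[U(t,s)U^\dagger(t',s)\bigr]=2U(t,s)\Lambda U^\dagger(t',s).
\end{equation}
Integrating over $s$ gives
\begin{equation}
\label{eq:UU}
U(t,t')=2\int_{-\infty}^{t'}U(t,s)\Lambda U^\dagger(t',s)\,ds.
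\end{equation}
By definition, $\int_{-\infty}^tU_{xx}(t,s)e^{-i\omega s}ds=x_\omega(t)$. A unit source in mode $j$ drives the exciton with amplitude $-g_j\chi_j(\omega)$, so the same transform of $U_{xj}$ is $-g_j\chi_jx_\omega(t)$. We apply Parseval's identity to the $xx$ element of eq.~(\ref{eq:UU}) and use $w=\kappa\sum_jg_j^2|\chi_j|^2$. For every realization, this gives
\begin{equation}
\label{eq:path}
\int\Gamma(\omega)\,x_\omega(t)x_\omega^*(t')\,d\omega=\pi U_{xx}(t,t').
\end{equation}
On averaging, the measure on the left of eq.~(\ref{eq:bal2}) is seen to have Fourier transform $\pi\av{U_{xx}(t,0)}$ for $t\geq0$, and the complex conjugate at $-t$. Since $m(\nu)=\int_0^\infty\av{U_{xx}(t,0)}e^{i\nu t}dt$, Fourier inversion gives eq.~(\ref{eq:bal2}).

\subsection{Dependence on the cavity-QD detuning}
\label{subsec:M}

We next write $m$ as a matrix element on the Hilbert space of square-integrable functionals of $\delta$, with inner product $(a,b)=\av{a^*b}$. This is a standard device for random evolutions \cite{Pillet}. Let $\Theta_t$ be the unitary group of time shifts on this space, and set
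\begin{equation}
\begin{split}
e^{-isH}&=e^{-i\int_{-s}^0\delta(t)dt}\,\Theta_{-s},\\
\hat K&=\int_0^\infty k(t)e^{i\omega t}\,\Theta_{-t}\,dt.
\end{split}
\end{equation}
The right side of the first line is a strongly continuous unitary group, so it defines a self-adjoint operator $H$. The operator $\hat K$ is bounded, and its Hermitian part is nonnegative because $w\geq0$.

Averaging eq.~(\ref{eq:xomega}) over $W$ alone replaces $\gpar/2$ by $\gperp$ and $\dot\phi$ by $\delta$. The solution is $e^{-i\omega t}\Theta_t\psi$, and the integral form of the equation reads
\begin{equation}
\psi=\int_0^\infty e^{-[\gperp+i(\omega_a-\omega+H)]s}(1-\hat K\psi)\,ds.
\end{equation}
Thus $\psi=[\gperp+i(\omega_a-\omega+H)+\hat K]^{-1}1$. As $m=(1,\psi)$, we have
\begin{equation}
\label{eq:M}
\begin{split}
m&=\int_0^\infty e^{-i\omega_a\tau}M(\tau;\omega)\,d\tau,\\
M(\tau;\omega)&=e^{[i\omega-\gperp-K(\omega)]\tau}F(\tau;\omega),\\
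F(\tau;\omega)&=\bigl(1,e^{-\tau(iH+Q)}1\bigr),
\end{split}
\end{equation}
where $Q=\hat K-K(\omega)$. The function $M$ is continuous, with $M(0;\omega)=1$ and $|M|\leq e^{-\gperp\tau}$.

As $\omega\to\infty$, $Q$ stays bounded and tends strongly to zero, by the Riemann-Lebesgue lemma. Duhamel's formula then gives
\begin{equation}
\label{eq:C}
C(\tau)=\lim_{\omega\to\infty}F(\tau;\omega).
\end{equation}
At fixed $\omega$ and small $\tau$, we claim that
\begin{equation}
\label{eq:cubic}
F=C(\tau)-\frac{\tau^3}{12}\int_0^\infty k(t)D(t)e^{i\omega t}dt+o(\tau^3).
\end{equation}
This is an expansion in $\tau$, and its coefficient is exact at any noise strength.

To prove it, write $e^{-isH}=e^{-is\delta_s}V_s$, where $V_s=e^{-isH_d}$ is built from $\delta_d$ alone. Multiplication by any function of $\delta_s$ commutes with $V_s$ and $Q$. With $b=e^{i\tau\delta_s}$, two applications of Duhamel's formula give
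\begin{multline}
\label{eq:duhamel}
F=C(\tau)-\int_0^\tau(bV_{s-\tau}1,QV_s1)\,ds\\
+\int_0^\tau\!ds\int_0^s\!ds'\,(bV_{s-\tau}1,QE_{s-s'}QV_{s'}1),
\end{multline}
where $E_s=e^{-s(iH_d+Q)}$. Both $Q$ and $Q^\dagger$ annihilate $1$ and $b$. We may therefore replace each $V_s1$ by $V_s1-1$. Finite variance and mean-square continuity give, in norm,
\begin{equation}
V_s1-1=-is\,\delta_d(0)+o(s).
\end{equation}
The double integral is thus $O(\tau^4)$. By dominated convergence, $b\,\delta_d(0)\to\delta_d(0)$ in norm as $\tau\to0$. The single integral, with its sign, therefore contributes
\begin{equation}
\bigl(\delta_d(0),Q\delta_d(0)\bigr)\int_0^\tau(\tau-s)s\,ds+o(\tau^3).
\end{equation}
The last integral is $\tau^3/6$, and $\av{\delta_d(0)[\delta_d(-t)-\delta_d(0)]}=-D(t)/2$. This proves eq.~(\ref{eq:cubic}).

\section{Inversion of the transmission and reflection spectra}
\label{sec:inversion}

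\subsection{Backscattering phase}

Fix $\omega$, and apply the transform $(2\pi)^{-1}\int d\omega_a\,e^{i\omega_a\tau}$ to $\mathcal T_+$, in the $L^2$ sense. By eq.~(\ref{eq:M}), for a constant $\alpha$ the transform of $2\re(\alpha m)$ is $\alpha M(\tau)$ for $\tau>0$ and $\alpha^*M^*(-\tau)$ for $\tau<0$. It jumps by $\alpha-\alpha^*$ at the origin.

In particular, $\re m$ has a continuous transform. It is nonnegative by eq.~(\ref{eq:bal1}), and hence integrable in $\omega_a$. The same relation gives $0\leq N_\pm\leq\max(|f_\pm|^2/\Gamma)\re m$, so $N_\pm$ are integrable too and contribute no jump. The jump in the transform of $\mathcal T_+$ is therefore
\begin{equation}
\label{eq:jump}
2i\kappa_e\im\bigl[t_0^*(pg_1^2\chi_1^2+pg_2^2\chi_2^2)\bigr],
\end{equation}
whatever the noise.

This is a rational function of $\omega$. Its double pole at $\omega_j-i\kappa$ has coefficient
\begin{equation}
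-\kappa_epg_j^2\Bigl[1-\sum_{l=1}^2\frac{\kappa_e}{2\kappa+i(\omega_j-\omega_l)}\Bigr].
\end{equation}
The bracket has real part at least $1-\kappa_e/\kappa>0$. The data thus fix $pg_1^2$ and $pg_2^2$, and with them $pg^2$ and $|\xi|$. (For $\beta=0$ there is one pole, and $g_2=0$.)

The sign of $\xi$ is set by the direction in which more light is lost. Direct calculation gives
\begin{equation}
\begin{split}
|f_+|^2-|f_-|^2&=8\beta\kappa g_1g_2|\chi_1\chi_2|^2,\\
r_0^*(f_+^2-f_-^2)&=-8\beta\kappa_eg_1g_2|\chi_1\chi_2|^2.
\end{split}
\end{equation}
Equation (\ref{eq:bal1}) can be written as $2\re m=\gpar\av{|x_\omega|^2}+\kappa(N_++N_-)$. Combining these with eqs.~(\ref{eq:T}) and (\ref{eq:R}), we find
\begin{multline}
\label{eq:sign}
(\mathcal T_-+\mathcal R_-)-(\mathcal T_++\mathcal R_+)\\
=4pg^2\beta\kappa_e^2\gpar|\chi_1\chi_2|^2\av{|x_\omega|^2}\sin\xi .
\end{multline}
For $\beta>0$, the factor multiplying $\sin\xi$ is strictly positive. Hence $\xi$ is known, and so are the functions $f_\pm/g$ and $K/g^2$.

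\subsection{Coupling rate and bright fraction}

The signals $\mathcal T_+$ and $\mathcal R_-$ leave through the same end of the fiber and contain the same quantity $N_-$. Eliminating it gives
\begin{equation}
\label{eq:elim}
\begin{split}
|f_-|^2\mathcal T_+-|f_+|^2\mathcal R_-&=2p\kappa_e\re(\alpha m),\\
\alpha&=f_+f_-^2(t_0f_--r_0f_+)^*.
\end{split}
\end{equation}
After division by $g^2$, everything here except $m$ is known. The coefficient $\alpha$ does not depend on $\omega_a$. It is rational in $\omega$, and is not identically zero because $t_0\to1$ and $r_0\to0$ at large $\omega$. The transform of eq.~(\ref{eq:elim}) at $\tau>0$ thus gives $M(\tau;\omega)$ at all but finitely many $\omega$, and continuity supplies the rest. We then have $m$ from eq.~(\ref{eq:M}). Equation (\ref{eq:T}) gives $N_-$, since its coefficients involve only $pg^2$ and $f_\pm/g$. From now on we write
\begin{equation}
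N=N_-,\qquad q=|f_-|^2.
\end{equation}

Since $C(\tau)\to1$ as $\tau\to0$, eq.~(\ref{eq:cubic}) shows that $F(\tau;\omega)/F(\tau;\omega')=1+O(\tau^3)$. Therefore
\begin{equation}
\label{eq:g}
K(\omega)-K(\omega')=i(\omega-\omega')-\frac{d}{d\tau}\frac{M(\tau;\omega)}{M(\tau;\omega')}\bigg|_{0^+}.
\end{equation}
The function $K/g^2$ is known and not constant, so this fixes $g$, and then $p$. A blinking QD is thus distinguished from a more weakly coupled one.

\subsection{Inelastic dephasing}

Multiply eq.~(\ref{eq:bal2}) by $q(\nu)$ and integrate over $\nu$. The result is $\int\Gamma N\,d\omega=\int q\re m\,d\omega$, or
\begin{equation}
\label{eq:gpar}
\gpar=2\,\frac{\int(q\re m-wN)\,d\omega}{\int N\,d\omega}.
\end{equation}
This sum rule holds at each cavity-QD detuning separately. Pure dephasing and spectral diffusion change both areas but leave their ratio fixed.

\subsection{Elastic dephasing}

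At each $\omega_a$ we also have
\begin{equation}
\label{eq:gp}
\gamma_p=\lim_{\tau\to0^+}\frac{\int(1-\cos\omega\tau)N\,d\omega}{\tau\int N\,d\omega}.
\end{equation}
In particular, if $N\sim A/\omega^2$ in both wings, then $\gamma_p=\pi A/\int N\,d\omega$. Spectral diffusion does not contribute, even when its static distribution is Lorentzian.

For the proof, let $y(s)=U_{1x}(0,s)-iU_{2x}(0,s)$ for $s\leq0$, and $y(s)=0$ for $s>0$. Then $N=\av{|\int y(s)e^{-i\omega s}ds|^2}$. With $\|y\|^2=\av{\int|y|^2ds}>0$, Parseval's identity gives
\begin{equation}
\label{eq:parseval}
\begin{split}
\int N\,d\omega&=2\pi\|y\|^2,\\
\int(1-\cos\omega\tau)N\,d\omega&=\pi\|y(\cdot-\tau)-y\|^2.
\end{split}
\end{equation}
The function $e^{-i\phi(s)}y(s)$ vanishes at $s=0$. By the equation for $\partial_sU$ and eq.~(\ref{eq:decay}), its derivative is bounded by a nonrandom constant times $e^{\gamma_0s}$. Up to a remainder of norm $O(\tau)$, therefore,
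\begin{equation}
y(s-\tau)-y(s)=(e^{-i\Delta\phi}-1)\,y(s),
\end{equation}
where $\Delta\phi=\phi(s)-\phi(s-\tau)$.

Given $\delta$, the Wiener increment in $\Delta\phi$ is independent of $y(s)$, which involves only later times. Averaging $|e^{-i\Delta\phi}-1|^2$ over this increment gives
\begin{equation}
\label{eq:twoterms}
2(1-e^{-\gamma_p\tau})+2e^{-\gamma_p\tau}[1-\cos(\delta_s\tau+\theta)],
\end{equation}
with $\theta=\int_{s-\tau}^s\delta_d\,dt$. The first term contributes $2\gamma_p\tau\|y\|^2+O(\tau^2)$ to the squared norm. Equation (\ref{eq:gp}) follows from eq.~(\ref{eq:parseval}) once we show that the second contributes $o(\tau)$.

We use $1-\cos(\delta_s\tau+\theta)\leq2(1-\cos\delta_s\tau)+\theta^2$. The term $\theta^2$ contributes $O(\tau^2)$, by eq.~(\ref{eq:decay}) and the finite variance of $\delta_d$. The ratio $(1-\cos\delta_s\tau)/\tau$ tends to zero and is at most $|\delta_s|$. By dominated convergence it is enough to prove
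\begin{equation}
\label{eq:moment}
\Bigl\langle|\delta_s|\int|y|^2ds\Bigr\rangle<\infty.
\end{equation}
Consider the undriven solution with $x(0)=1$ and $c_j(0)=0$. By stationarity, the left side of eq.~(\ref{eq:moment}) equals $\av{|\delta_s|\int_0^\infty|c_1-ic_2|^2dt}$. Let $\rho_j=\av{xc_j^*}_W$ be an average over $W$ only. Equations (\ref{eq:eom}) and (\ref{eq:decay}) give
\begin{equation}
\begin{split}
\kappa\int_0^\infty\av{|c_j|^2}_W\,dt&=g_j\re\int_0^\infty\rho_j\,dt,\\
|\dot\rho_j+i\delta_s\rho_j|&\leq\text{const}\,(1+|\delta_d(t)|)\,e^{-2\gamma_0t}.
\end{split}
\end{equation}
Because $\rho_j$ vanishes at $t=0$ and $t=\infty$, integrating the second line shows that $|\delta_s\int\rho_j\,dt|$ has a finite mean. The first line then gives eq.~(\ref{eq:moment}).

\subsection{Spectral diffusion}

Now that $\gperp$ and $K$ are known, eq.~(\ref{eq:M}) gives $F$, and eq.~(\ref{eq:C}) gives $C$. By eq.~(\ref{eq:cubic}), for every $\omega$,
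\begin{equation}
\label{eq:D}
\int_0^\infty k(t)D(t)e^{i\omega t}dt=12\lim_{\tau\to0^+}\frac{C(\tau)-F(\tau;\omega)}{\tau^3}.
\end{equation}
Fourier inversion returns $k(t)D(t)$. The known function $k$ has at most isolated zeros and $D$ is continuous, so $D(t)$ is determined for all $t$. This completes the proof of the result stated in Section \ref{sec:system}.

\section{Distinguishing fast dephasing from slow spectral diffusion}
\label{sec:fastslow}

\subsection{An integral test}

Equations (\ref{eq:gp}) and (\ref{eq:D}) involve limits. Once $m$, $N$, and the coupling are known, the presence of dynamic noise can be decided by an ordinary integral at a single value of $\omega_a$. Set $h=q/\Gamma$ and
\begin{equation}
\label{eq:E}
\mathcal E=\int h\,(q\re m-\Gamma N)\,d\omega.
\end{equation}
\emph{Then $\mathcal E\geq0$, with equality if and only if $\gamma_p=0$ and $D=0$.}

To see this, consider the positive measure $J(d\nu,d\omega)=\Gamma(\nu)\Gamma(\omega)S_\omega(d\nu)\,d\omega$. By eqs.~(\ref{eq:bal1}) and (\ref{eq:bal2}), both of its marginals have density $\Gamma\re m$. Expanding the square therefore shows that
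\begin{equation}
\label{eq:dirichlet}
\mathcal E=\frac12\iint[h(\nu)-h(\omega)]^2J(d\nu,d\omega).
\end{equation}
For static noise, $S_\omega$ is concentrated at $\nu=\omega$ and $\mathcal E=0$.

Conversely, suppose that $\mathcal E=0$. The function $h$ is rational and not constant. For almost every $\omega$, $S_\omega$ is then supported on the finite set where $h(\nu)=h(\omega)$. An atom at $\omega+\lambda$ requires $\lambda$ to be an eigenfrequency of the time shift on functionals of the full noise. That Hilbert space is separable, so there are only countably many such $\lambda$. For each $\lambda\neq0$, the equation $h(\omega+\lambda)=h(\omega)$ has finitely many solutions. Hence there is an $\omega$ for which $S_\omega$ is concentrated at $\omega$, that is, $x_\omega(t)=x_\omega(0)e^{-i\omega t}$. Inserting this in eq.~(\ref{eq:xomega}) shows that $x_\omega(0)\neq0$ and that $\dot\phi$ is constant in time, as claimed.

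Slow diffusion contributes little to $\mathcal E$. Write $h(\nu)=\int\tilde h(s)e^{i\nu s}ds$. The kernel $\tilde h$ decays exponentially, on a time scale set by the optical rates alone. If $\gamma_p=0$, then
\begin{equation}
\label{eq:bound}
\mathcal E\leq\frac{\pi}{\gpar}\Bigl[\int|\tilde h(s)|\sqrt{D(s)}\,ds\Bigr]^2.
\end{equation}
For the proof, let $v=\tilde h*x_\omega-h(\omega)x_\omega$. It obeys eq.~(\ref{eq:xomega}) with the source $e^{-i\omega t}$ replaced by
\begin{equation}
z_\omega(t)=i\int\tilde h(s)[\delta(t)-\delta(t-s)]\,x_\omega(t-s)\,ds.
\end{equation}
Let $I_\omega=\int\Gamma(\nu)[h(\nu)-h(\omega)]^2S_\omega(d\nu)$. The argument for eq.~(\ref{eq:bal1}) gives $I_\omega=\re\av{v^*z_\omega}$. Since $\av{|v|^2}\leq2I_\omega/\gpar$, the Cauchy-Schwarz inequality yields $I_\omega\leq2\av{|z_\omega|^2}/\gpar$. Thus
\begin{equation}
\mathcal E=\frac12\int\Gamma I_\omega\,d\omega\leq\frac1{\gpar}\int\Gamma\av{|z_\omega|^2}\,d\omega.
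\end{equation}
By eq.~(\ref{eq:path}), $\int\Gamma|x_\omega(t)|^2d\omega=\pi$ for every realization. Minkowski's inequality for the integral over $s$ now gives eq.~(\ref{eq:bound}).

For diffusion of variance $\sigma^2$ and exponential correlation time $\tau_c$, we have $D(s)\leq2\sigma^2|s|/\tau_c$. The bound then falls as $\sigma^2/\tau_c$, and a larger value of $\mathcal E$ rules out that diffusion as the sole source of frequency noise.

\subsection{The role of the cavity bandwidth}

Two simpler measurements cannot make this distinction. The first is a measurement of the mean field alone. By eq.~(\ref{eq:M}), $m$ depends on $\gpar$ and $\gamma_p$ only through $\gperp$. An independent static Lorentzian shift of half-width $\gamma_L$ multiplies $M$ by $e^{-\gamma_L\tau}$. The mean field therefore sees only the sum $\gpar/2+\gamma_p+\gamma_L$.

The second is a power measurement with memoryless coupling, as in Ref.~\cite{Ramos} or in the extreme bad cavity limit. There $K$ and $f_\pm$ are constants, so $F=C$, and eq.~(\ref{eq:bal1}) gives $N=q\re m/\Gamma$ identically. The noise enters only through $e^{-\gamma_p|\tau|}C(\tau)$. This function is positive definite, so by Bochner's theorem it is the characteristic function of some static shift. That static shift reproduces all of the spectra.

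To gauge the effect in a real device, we keep one mode, resonant with the QD, and measure $\omega$ from it. Compare pure dephasing at rate $\gamma_p$ with a static Lorentzian shift of the same half-width. The two have the same $m$, with $\re m=(\Gamma+\gamma_p)|m|^2$. In the static case, eq.~(\ref{eq:bal1}) gives $\kappa N=w\re m/\Gamma$. In the dephased case, incoherent excitons are created at a rate $2\gamma_p|m|^2$. The steady-state equations for the second moments \cite{Auffeves10} show that they leave through the cavity with probability
\begin{equation}
\eta=\Bigl[1+\gpar\Bigl(\frac1{2\kappa}+\frac{\kappa+\gperp}{2g^2}\Bigr)\Bigr]^{-1},
\end{equation}
so that $\kappa N=(w+\gamma_p\eta)|m|^2$. Hence
\begin{equation}
\label{eq:ratio}
\frac{N_{\text{fast}}}{N_{\text{static}}}=\frac{w+\gamma_p\eta}{w+\gamma_pw/\Gamma}.
\end{equation}
The dominant mode in Ref.~\cite{SMPP} has $(g,\kappa,\gpar,\gamma_p)/2\pi=(2.93,1.62,0.55,0.89)$ GHz, giving $\eta=0.79$. Equation (\ref{eq:ratio}) equals $0.99$ at $\omega/2\pi=2.9$ GHz, near a vacuum Rabi peak. It rises to $1.12$ at 5 GHz and $1.96$ at 10 GHz. The peaks are nearly blind to the distinction, which lies mainly in their outer wings.

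\subsection{Pump-probe measurements}

In Ref.~\cite{SMPP}, a far red-detuned control beam washed out the vacuum Rabi doublet. The effect was attributed to free carriers, acting through some mixture of dephasing, spectral diffusion, and blinking. The probe in that experiment remained weak. Provided that the control beam acts through stationary changes in the QD parameters and noise, our inversion applies at each control power. The three mechanisms then appear separately, in $\gamma_p$, in $C$ and $D$, and in $p$. Carrier-induced loss would appear in $\gpar$, and a steady Stark shift as a linear phase in $C(\tau)$.

\section{Summary}

Time-averaged transmission and reflection under weak driving determine the coupling, the elastic and inelastic dephasing, the bright fraction, and the frequency noise spectrum of a QD in a microdisk. This holds for strong and non-Gaussian noise with any correlation time. The confusion between fast and slow processes raised in Ref.~\cite{SMPP} is therefore not inherent in slow detection, because the cavity itself resolves the scattered light.

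The result concerns exact data within the stated model. That model treats the noise as classical and independent of the probe and of the cavity tuning, and it omits asymmetric phonon sidebands. Equations (\ref{eq:jump}), (\ref{eq:g}), (\ref{eq:gp}), and especially (\ref{eq:D}) rely on weak, far-detuned signals. Division by $k(t)$ also amplifies errors in $D(t)$ for $t\gg1/\kappa$. We have not derived the precision attainable at a given detector noise. The sum rule (\ref{eq:gpar}) and the test (\ref{eq:E}) are plain integrals of the recovered response, and are the natural first targets for an experiment.

\end{document}
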